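\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vr}{V^{\mathrm{reg}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\nb}{\overline{\nabla}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A primitive derivation and logarithmic differential forms
of complex reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a finite irreducible complex reflection group. We prove that the
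module of logarithmic $1$-forms along its reflection arrangement is free for
every equivariant integer multiplicity. We then decide when the Hodge
decomposition of Abe and Terao exists. Unless $W$ is $G_{12}$, $G_{13}$,
$G_{22}$ or $G_{31}$, a primitive derivation acts bijectively on the invariant
logarithmic $1$-forms and decomposes them, for all equivariant multiplicities.
For these four groups it is not surjective, and it produces a basis of a
different shape. The same results hold for derivations. For well-generated
groups we also treat $p$-forms and arbitrary irreducible coefficients.
\end{abstract}

\section{Introduction and main results}

Let $V$ be a complex vector space of dimension $\ell$, and let $W\subset GL(V)$
be a finite irreducible complex reflection group with reflection arrangement
$\A$. Our general references are \cite{LT,OT}. Each $H\in\A$ is the kernel of a
linear form $\alpha_H$, and its pointwise stabilizer $W_H$ is cyclic of order
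$e_H$. Put
\[
S:=\mathrm{Sym}(V^*),\quad R:=S^W,\quad Q:=\prod_{H\in\A}\alpha_H,\quad
\delta:=\prod_{H\in\A}\alpha_H^{e_H}\in R,
\]
and let $S_H$ be the localization of $S$ at $(\alpha_H)$. A {\bf multiplicity}
is a map $\mu:\A\to\Z$. It is {\bf equivariant} if it is constant on
$W$-orbits, as is $e:H\mapsto e_H$.

On a finite-dimensional $W$-module $U$, consider the projection
$\pi_H:=1-e_H^{-1}\sum_{w\in W_H}w$. Define
\begin{align*}
L(U,\mu):=\{\varphi\in S[Q^{-1}]\otimes U\mid\ &(1-\pi_H)\varphi\in S_H\otimes U
\text{ and}\\
&\pi_H\varphi\in\alpha_H^{\mu(H)}S_H\otimes U\text{ for all }H\in\A\},
\end{align*}
graded by the degree of the coefficients. Then $L(V^*,-\mu)=\Omega(\A,\mu)$ and
$L(V,\mu)=D(\A,\mu)$ are the modules of {\bf logarithmic $1$-forms} and of
{\bf logarithmic derivations} \cite{Z,AT1,ARSY}. For equivariant $m$ put
\[
M(U,m):=L(U,me)^W,\qquad M(U):=\bigcup_m M(U,m).
\]
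Thus $M(V^*)=\Omega(\A,\infty)^W$ and $M(V)=D(\A,-\infty)^W$ are the total
modules of invariants, and
\[
M(V^*,m)=\Omega(\A,1-(m+1)e)^W,\qquad M(V,m)=D(\A,me+1)^W .
\]
For a Coxeter group, $M(V^*,-k)=\Omega(\A,2k-1)^W$. In the three theorems
below, $(U,\varepsilon)$ is either $(V^*,-1)$ or $(V,1)$.

\begin{theorem}\label{free}
For every equivariant multiplicity $\mu$, the $S$-module $L(U,\mu)$ is free.
It has a homogeneous basis that is invariant under the group $W'$ generated by
the $W_H$ with $\mu(H)\equiv\varepsilon\pmod{e_H}$. If $W'$ is trivial, all
members of this basis have degree $\frac1\ell\sum_H\mu(H)$.
\end{theorem}

Let $P_1,\dots,P_\ell$ be {\bf basic invariants} of degrees
$d_1\le\dots\le d_\ell$. Write $t:=P_\ell$, $d:=d_\ell$ and
$T:=\C[P_1,\dots,P_{\ell-1}]$. The {\bf primitive derivation} is
$D:=\partial/\partial t$. Up to a scalar it is independent of all choices when
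$d_{\ell-1}<d_\ell$. It extends to $S[Q^{-1}]$, and we put
$\nabla_D:=D\otimes1$, which is $T$-linear. By Lemma \ref{disc} we may and do
choose the basic invariants so that
\begin{equation}\label{factor}
\delta=\delta_0\delta_1,\qquad \delta_0\in T,\qquad
\delta_1\in T[t]\text{ monic of degree }n,
\end{equation}
with the following data. Recall that $W$ is {\bf well-generated} if $\ell$
reflections generate it.
\begin{equation}\label{table}
\begin{array}{l|l|l}
W&\delta_0&n\\ \hline
\text{well-generated}&\text{constant}&\ell\\
G(r,p,\ell)\ (1<p<r,\ \ell\ge2),\ G_7,G_{11},G_{15},G_{19}&\text{not constant}&\ell\\
G_{12},G_{13},G_{22},G_{31}&\text{constant}&\ell+1
\end{array}
\end{equation}
Let $\nu(H):=1$ if $\alpha_H$ divides $\delta_1$, and $\nu(H):=0$ otherwise. So
$\nu=1$ in the first and third rows.

\begin{theorem}\label{hodge}
Assume that $W$ is none of $G_{12},G_{13},G_{22},G_{31}$. Let $m$ be any
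equivariant multiplicity.

(1) The map $\nabla_D$ is a $T$-linear automorphism of $M(U)$, and it maps
$M(U,m+\nu)$ onto $M(U,m)$.

(2) There is a set $\B_0$ of $\ell$ homogeneous elements with the following
property. Put $\B_k:=\nabla_D^{-k}\B_0$, and let $\F_k$ be its $T$-span. For
every $k\in\Z$, the set $\bigcup_{j\ge k}\B_j$ is a $T$-basis for
\[
M(U,m+k\nu)=\bigoplus_{j\ge k}\F_j .
\]

(3) If $W$ is well-generated, any homogeneous $R$-basis for $M(U,m)$ serves as
$\B_0$. Then $\B_k$ is an $R$-basis for $M(U,m+k)$, the $\F_k$ do not depend on
the choice, and $M(U)=\bigoplus_{k\in\Z}\F_k$. With
$c:=\frac1\ell\sum_Hm(H)e_H$, the degrees of the members of $\B_0$ are the
integers $a_1,\dots,a_\ell$ determined by
\[
c<a_i<c+d,\qquad a_i\equiv\varepsilon(1-d_i)\pmod d .
\]
\end{theorem}

\begin{theorem}\label{four}
Let $W$ be one of $G_{12},G_{13},G_{22},G_{31}$.

(1) The map $\nabla_D:M(U)\to M(U)$ is injective but not surjective.

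(2) For each equivariant $m$ there is a homogeneous element $\xi_m$ with
$M(U,m)=T\xi_m\oplus\nabla_DM(U,m+1)$.

(3) The elements $\nabla_D^k\,\xi_{m+k}$ $(k\ge0)$ form a $T$-basis for $M(U,m)$.
\end{theorem}

We now compare these statements with earlier work. For Coxeter groups, the
Hodge decomposition of $\Der_R$ is due to K.~Saito \cite{Sa}. Abe and Terao
extended it to poles of all orders. Their main theorems
\cite[Theorems 1.1 and 1.2]{AT1} are, after complexification, the case of
Theorem \ref{hodge} in which $W$ is real and $m$ is constant. Freeness and the
decomposition for equivariant multiplicities of Coxeter arrangements were
obtained in \cite{AT2,ATW}. For well-generated $W$, $U=V$ and constant $m$, the
decomposition is due to Hoge, Mano, R\"ohrle and Stump \cite{HMRS} and to Abe,
R\"ohrle, Stump and Yoshinaga \cite{ARSY}. The latter authors asked for a
conceptual approach to equivariant multiplicities. Theorem \ref{hodge} provides
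one, and together with Theorem \ref{four} it removes the hypothesis that $W$ be
well-generated. The same four groups are exceptional in the work of Konishi,
Minabe and Shiraishi \cite{KMS} on natural Saito structures. We use neither
these structures nor flat coordinates.

As for Theorem \ref{free}, Abe, Enomoto, Feigin and Yoshinaga \cite{AEFY} proved
that $D(\A,me)$ and $D(\A,me+1)$ are free for all $W$ and all equivariant
$m\ge0$, using work of Berest and Chalykh \cite{BC}. The multiplicity $e-1$ is
treated in \cite{Z,HR}, and further multiplicities for $G(r,p,\ell)$ in
\cite{HMRS,FWY,Do}. Theorem \ref{free} allows all residues modulo $e_H$,
independently on each orbit, and all signs. Its proof rests on Opdam's analysis
of the Knizhnik--Zamolodchikov equation \cite{Op}.

Theorem \ref{free} is proved in Section 2, and Theorems \ref{hodge} and
\ref{four} in Section 3. The Shephard--Todd classification serves only to
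establish and apply (\ref{table}). Section 4 deals with other coefficient
modules, including $p$-forms. Section 5 relates our bases to the earlier ones
and explains how to compute them.

\section{Construction of bases for equivariant multiplicities}

Let $\Vr$ be the complement of $\A$, and let $\doteq$ denote equality up to a
nonzero constant. For a $W$-module $U$ and $j\in\Z/e_H\Z$, let $U_{H,j}$ be the
subspace on which $W_H$ acts by $\det^j$. If $u\in U_{H,j}$ and $f\otimes u\ne0$
is $W_H$-invariant, then
\begin{equation}\label{order}
\text{the order of $f$ along $H$ is congruent to $j$ modulo $e_H$.}
\end{equation}
For $(U,\varepsilon)=(V^*,-1)$ or $(V,1)$ we have
$U=U_{H,0}\oplus U_{H,\varepsilon}$ and $\dim U_{H,\varepsilon}=1$.

We need three standard facts.

(F1) Let $C\subseteq\A$ be an orbit. Then $W$ acts on $\prod_{H\in C}\alpha_H$
by a character that is faithful on $W_H$ for $H\in C$ and trivial on the other
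$W_H$. The polynomials $\delta_C:=\prod_{H\in C}\alpha_H^{e_H}$ are the prime
factors of $\delta$ in $R$.

(F2) (Gutkin's theorem; see \cite[Proposition 2.4]{Op}.) For any complex
reflection group $W$, irreducible or not, and any $W$-module $\tau$, the
$S^W$-module $(S\otimes\tau)^W$ is free of rank $\dim\tau$. A homogeneous basis
has determinant $\doteq\prod_H\alpha_H^{n_H(\tau)}$, where
$n_H(\tau):=\sum_{j=0}^{e_H-1}j\dim\tau_{H,j}$.

(F3) (Saito's criterion.) Suppose that the columns of a square matrix $\theta$
lie in $L(U,\mu)$ and that $\det\theta\doteq\prod_H\alpha_H^{\mu(H)\rk\pi_H}$.
Then they form a basis for $L(U,\mu)$. Indeed, each
$\alpha_H^{-\mu(H)\pi_H}\theta$ is invertible over $S_H$, so $\varphi\in L(U,\mu)$
if and only if $\theta^{-1}\varphi$ has polynomial entries.

When all $k_{H,i}$ are multiples of $e_H$, the next proposition is essentially
contained in \cite[Section 3]{Op} and \cite{BC}. We follow Opdam's local
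analysis, but allow the eigenvalues of $W_H$ to be permuted. This is what gives
access to the remaining multiplicities.

\begin{prop}\label{kz}
Let $k_{H,i}$ $(H\in\A,\ i\in\Z/e_H\Z)$ be integers that depend only on $i$ and
the orbit of $H$. Assume that $i\mapsto i-k_{H,i}$ is a permutation of
$\Z/e_H\Z$ for each $H$. For every irreducible $W$-module $U$ there are an
irreducible $W$-module $\tau$ and a homogeneous
$\Phi\in S[Q^{-1}]\otimes\Hom(\tau,U)$ such that:

(1) $\Phi(x)$ is invertible and $\Phi(wx)w=w\Phi(x)$ for $x\in\Vr$, $w\in W$;

(2) $\alpha_H^{-k_H}\Phi$ is invertible over $S_H$ for each $H$, where $k_H$ is
the operator that acts on $U_{H,i}$ by $k_{H,i}$;

(3) $\dim\tau_{H,i-k_{H,i}}=\dim U_{H,i}$ for all $H$ and $i$.
\end{prop}

\begin{proof}
We start from an arbitrary irreducible $\tau$, construct a module $U_\tau$
satisfying (1)--(3), and show that every irreducible module arises in this way.

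Put $\kappa_{H,j}:=k_{H,i}$ for $j=i-k_{H,i}$, so that $j\mapsto j+\kappa_{H,j}$
is a permutation. Let $K_H\in\C W_H$ act on the character $\det^j$ by
$\kappa_{H,j}$. Consider on $\Vr$ the equation
\begin{equation}\label{KZ}
dY=Y\omega,\qquad
\omega:=\sum_{H\in\A}K_H\frac{d\alpha_H}{\alpha_H},
\end{equation}
where $K_H$ acts on $\tau$. It is integrable \cite[Theorem 3.2]{Op}, and
$w^*\omega=w\omega w^{-1}$ for $w\in W$.

{\it Step 1: a solution on a transversal disc.}
Fix $H$ and drop it from the subscripts. Take $x_0\in H$ on no other hyperplane
and $v\in V_{H,1}$ with $\alpha_H(v)=1$. On a small disc $x_0+zv$ we have
$\omega=(K/z+\sum_{b\ge0}A_bz^b)\,dz$. Equivariance under $W_H$ gives
$A_b\tau_j\subseteq\tau_{j+b+1}$. We seek a solution $z^K\Gamma(z)$ with
$\Gamma=\sum_{b\ge0}\Gamma_bz^b$, $\Gamma_0=1$ and
$\Gamma_b\tau_j\subseteq\tau_{j+b}$. The equation becomes
\[
b\Gamma_b+K\Gamma_b-\Gamma_bK=\sum_{a=0}^{b-1}\Gamma_aA_{b-1-a}\qquad(b\ge1).
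\]
By induction, the right side maps $\tau_j$ to $\tau_{j+b}$. On
$\Hom(\tau_j,\tau_{j+b})$ the left side is multiplication by
$b+\kappa_{j+b}-\kappa_j$. If this number were zero, then $j+b$ and $j$ would
have the same image under our permutation. We would get
$\kappa_{j+b}=\kappa_j$, and so $b=0$. Hence the recursion is solvable. The
series converges, being a formal solution of a system with a simple pole. By
construction,
\begin{equation}\label{gamma}
\Gamma(\det(s)z)=s\,\Gamma(z)s^{-1}\qquad(s\in W_H).
\end{equation}

{\it Step 2: the module $U_\tau$.}
By Step 1, the monodromy around each hyperplane is trivial. So all solutions
$y:\Vr\to\tau^*$ of (\ref{KZ}) are single-valued. The group $W$ acts on the space
of solutions by $(wy)(x)=y(w^{-1}x)w^{-1}$. Let $U_\tau$ be the dual module, and
define $\Phi(x):\tau\to U_\tau$ by $(\Phi(x)u)(y):=y(x)u$. Then $\Phi$ solves
(\ref{KZ}) and satisfies (1).

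On the disc of Step 1 we have $\Phi=Zz^K\Gamma(z)$ with a constant isomorphism
$Z:\tau\to U_\tau$. By (1) and (\ref{gamma}), $sZ=Z\det(s)^Ks$ for $s\in W_H$.
So $Z$ maps $\tau_j$ onto $(U_\tau)_{j+\kappa_j}$. This proves (3), and it shows
that
\begin{equation}\label{local}
\alpha_H^{-k_H}\Phi=Z\,\Gamma(z)\quad\text{on the disc.}
\end{equation}

For large $N$, the function $Q^N\Phi$ is therefore holomorphic on every such
disc. Its negative Laurent coefficients in $z$ vanish, so it extends
holomorphically outside a set of codimension two, and hence to $V$. The central
element $\sum_HK_H$ acts on $\tau$ by a scalar $c_\tau$. By (\ref{KZ}), the Euler
derivation multiplies $\Phi$ by $c_\tau$. Thus $Q^N\Phi$ is a homogeneous
polynomial and $\deg\Phi=c_\tau$. Now (2) follows from (\ref{local}).

{\it Step 3: every irreducible module occurs.}
Let $\tau_1,\tau_2$ be irreducible, with matrices $\Phi_1,\Phi_2$. Suppose that
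$f:U_{\tau_1}\to U_{\tau_2}$ is a nonzero $W$-map. Since $f$ commutes with each
$k_H$, property (2) shows that $\Phi_2^{-1}f\Phi_1$ is a polynomial matrix. It is
nonzero and homogeneous of degree $c_{\tau_1}-c_{\tau_2}$, so
$c_{\tau_1}\ge c_{\tau_2}$. By complete reducibility there is also a nonzero
$W$-map in the opposite direction, so $c_{\tau_1}=c_{\tau_2}$. Hence
$\Phi_2^{-1}f\Phi_1$ is constant, and it is a $W$-map by (1). We obtain
\[
\dim\Hom_W(U_{\tau_1},U_{\tau_2})\le\dim\Hom_W(\tau_1,\tau_2).
\]
The modules $U_\tau$ are thus irreducible and pairwise nonisomorphic. So
$\tau\mapsto U_\tau$ permutes the finite set of irreducible modules.
\end{proof}

For an irreducible $U$ and an equivariant $m$, put
\[
c_U(m):=\frac1{\dim U}\sum_{H\in\A}m(H)\,e_H\rk\pi_H .
\]

\begin{cor}\label{Rfree}
Let $U$ be irreducible and nontrivial. Then $M(U,m)$ is a free $R$-module of
rank $\dim U$. A homogeneous basis $\theta$ satisfies
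\[
\det\theta\doteq\prod_{H\in\A}\alpha_H^{m(H)e_H\rk\pi_H+n_H(U)} .
\]
Every nonzero homogeneous element of $M(U,m)$ has degree greater than $c_U(m)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{kz} with $k_{H,0}=0$ and $k_{H,i}=m(H)e_H$ for $i\ne0$.
Then $\det\Phi\doteq\prod_H\alpha_H^{m(H)e_H\rk\pi_H}$, so $\deg\Phi=c_U(m)$. By
(F3), $\Phi$ is a $W$-equivariant isomorphism $S\otimes\tau\to L(U,me)$. By (3),
$n_H(\tau)=n_H(U)$ and $\tau$ is nontrivial, so $\tau^W=0$. Take invariants and
use (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $\A'$ be the set of all $H$ with $\mu(H)\equiv\varepsilon\pmod{e_H}$. Put
$\mu':=\mu-1$ on $\A'$ and $\mu':=\mu$ elsewhere. Since $e_H\ge2$, neither
$\varepsilon$ nor $\varepsilon-\mu'(H)$ is divisible by $e_H$. So for each orbit
there is a permutation of $\Z/e_H\Z$ that fixes $0$ and sends $\varepsilon$ to
$\varepsilon-\mu'(H)$. We can therefore apply Proposition \ref{kz} with
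$k_{H,0}=0$ and $k_{H,\varepsilon}=\mu'(H)$. The columns of $\Phi$ lie in
$L(U,\mu')$, and $\det\Phi\doteq\prod_H\alpha_H^{\mu'(H)}$. If $\A'$ is empty,
(F3) proves the theorem, including the statement on degrees.

In general we pass to the subgroup $W'$, as was done for Coxeter groups in
\cite{ATW}. By (F1), its reflection arrangement is exactly $\A'$. For $H\in\A'$
we have $\tau=\tau_{H,0}\oplus\tau_{H,1}$ and $\dim\tau_{H,1}=1$, by Proposition
\ref{kz} (3). By (F2), $(S\otimes\tau)^{W'}$ has a homogeneous basis
$f_1,\dots,f_\ell$ with determinant $\doteq\prod_{H\in\A'}\alpha_H$. The elements
$\Phi f_i\in L(U,\mu')$ are $W'$-invariant, so they lie in $L(U,\mu)$ by
(\ref{order}). Their determinant is $\doteq\prod_H\alpha_H^{\mu(H)}$, and (F3)
applies.
\end{proof}

\section{The action of the primitive derivation}

We first justify (\ref{factor}) and (\ref{table}). The link between regular
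degrees and monic discriminants is due to Bessis \cite{Be}.

\begin{lemma}\label{disc}
The basic invariants can be chosen so that (\ref{factor}) holds with the data
in (\ref{table}).
\end{lemma}

\begin{proof}
The table lists all irreducible groups. The numerical data below are in
\cite[Appendix D]{LT}. The degree of $\delta$ is the sum of all degrees and
codegrees.

If $W$ is well-generated, then $d_{\ell-1}<d$ and the codegrees are the numbers
$d-d_i$. For the groups in the third row, the degrees and codegrees are
\[
(6,8;\,0,10),\quad(8,12;\,0,16),\quad(12,20;\,0,28),\quad
(8,12,20,24;\,0,12,16,28).
\]
So $\deg\delta$ is $\ell d$ in the first row and $(\ell+1)d$ in the third. In both
rows $d$ divides exactly one degree and exactly one codegree. By the
Lehrer--Springer criterion \cite[Chapter 11]{LT}, equality of these two counts
means that some element of $W$ has an eigenvector $v\in\Vr$ whose eigenvalue has
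order $d$. Then $P_i(v)=0$ for $i<\ell$, while $\delta(v)\ne0$. Hence $\delta$
contains a pure power of $t$, and by homogeneity it is monic up to a constant.

Let $W=G(r,p,\ell)$ with $1<p<r$. Basic invariants are
$P:=(x_1\cdots x_\ell)^{r/p}$ and the elementary symmetric functions
$\sigma_1,\dots,\sigma_{\ell-1}$ of $x_1^r,\dots,x_\ell^r$. We take
$t=\sigma_{\ell-1}$, which has the largest degree. Then $\delta\doteq P\Delta$,
where $\Delta:=\prod_{i<j}(x_i^r-x_j^r)^2$ has degree $\ell d$. At a point where
$t$ is the only nonvanishing basic invariant, the $x_i^r$ are the roots of
$y^\ell\pm ty$, so $\Delta\ne0$. Thus we may take $\delta_0\doteq P$ and
$\delta_1\doteq\Delta$.

The groups $G_7,G_{11},G_{15},G_{19}$ have degrees $(12,12)$, $(24,24)$,
$(12,24)$, $(60,60)$, respectively. Each has three orbits of hyperplanes, and the
three polynomials $\delta_C$ have degrees $d_1,d,d$. Take the first as $P_1$. The
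other two are prime to $P_1$, so each is monic of degree one in $t$, up to a
constant.
\end{proof}

In the next four lemmas, $U$ is any nontrivial irreducible $W$-module, and we
write $M(m)$ for $M(U,m)$. Define the {\bf defect} of $U$ by
\[
\rho(U):=\frac1d\sum_{H\in\A}\nu(H)\,e_H\rk\pi_H-\dim U .
\]
Then $\rho(V)=\rho(V^*)=n-\ell$, and
\begin{equation}\label{growth}
c_U(m+k\nu)=c_U(m)+kd\Bigl(1+\frac{\rho(U)}{\dim U}\Bigr).
\end{equation}
For $X\in\Der_R$ put $\nabla_X:=X\otimes1$.

\begin{lemma}\label{shift}
(1) $\nabla_XM(m+1)\subseteq M(m)$ for all $X\in\Der_R$.

(2) $\nabla_DM(m+\nu)\subseteq M(m)$.

(3) If $\nu=1$, $\varphi\in M(U)$ and $\nabla_D\varphi\in M(m)$, then
$\varphi\in M(m+1)$.
\end{lemma}

\begin{proof}
The Jacobian of the $P_i$ is $\doteq\prod_H\alpha_H^{e_H-1}$. So $\nabla_X$
preserves $(S[Q^{-1}]\otimes U)^W$. Fix $H$, with orbit $C$. Choose coordinates
$z=\alpha_H,y_2,\dots,y_\ell$ with each $y_i$ fixed by $W_H$. Put $u:=z^{e_H}$ and
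$\mathcal O:=\C[u,y]_{(u)}$. The Jacobian of the $P_i$ with respect to $(u,y)$ is
a unit of $\mathcal O$, so $X\mathcal O\subseteq\mathcal O$.

We have $\delta_C\in u\,\mathcal O^\times$ and $R\cap u\mathcal O=\delta_CR$. If
$\nu(H)=0$, then $D\delta_C=0$, so $Du\in u\mathcal O$. If $\nu(H)=1$, then
$\delta_C$ has positive degree in $t$ and does not divide $D\delta_C$, so
$Du\in\mathcal O^\times$.

Write an invariant element as $\varphi=\sum_{j=0}^{e_H-1}z^j\varphi_j$ with
$\varphi_j\in\C(u,y)\otimes U_{H,j}$. The conditions at $H$ that define $M(m)$ are
$\varphi_0\in\mathcal O\otimes U$ and $\varphi_j\in u^{m(H)}\mathcal O\otimes U$
for $j\ge1$. The first condition is preserved by $\nabla_X$. For $j\ge1$,
$a\in\Z$ and $g\in\mathcal O\otimes U_{H,j}$ we have
\[
\nabla_X(z^ju^ag)=z^ju^{a-1}\bigl((a+j/e_H)X(u)\,g+u\nabla_Xg\bigr),
\]
and $a+j/e_H\ne0$. So $\nabla_X$ lowers the $u$-order of $\varphi_j$ by at most
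one. The map $\nabla_D$ lowers it by exactly one if $\nu(H)=1$, and does not
lower it if $\nu(H)=0$.
\end{proof}

Let $T_+:=(P_1,\dots,P_{\ell-1})\subset T$ and $\Mb(m):=M(m)/T_+M(m)$. This is a
free $\C[t]$-module of rank $\dim U$. Since $M(m)$ is a free graded $T$-module
bounded below, homogeneous elements form a $T$-basis for it exactly when their
classes form a $\C$-basis for $\Mb(m)$. We call this Nakayama's lemma.

Choose homogeneous $R$-bases $\theta$ for $M(m)$ and $\theta'$ for $M(m+\nu)$.
Write $\theta'=\theta G$, where $G$ has entries in $R$. By Corollary \ref{Rfree},
\begin{equation}\label{detG}
\det G\doteq\prod_{H\in\A}\alpha_H^{\nu(H)e_H\rk\pi_H},\qquad
(\det G\bmod T_+)\doteq t^{\dim U+\rho(U)} .
\end{equation}
Thus $\Mb(m+\nu)$ embeds in $\Mb(m)$ with codimension $\dim U+\rho(U)$. Everything
now depends on the map
\[
\nb:\Mb(m+\nu)\longrightarrow\Mb(m)
\]
induced by $\nabla_D$, which has degree $-d$.

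\begin{lemma}\label{coker}
Suppose that $\nb$ is injective. Then $\nabla_D$ is injective on $M(m+\nu)$, and
\[
M(m)=\mathcal C(m)\oplus\nabla_DM(m+\nu),
\]
where $\mathcal C(m)$ is a free graded $T$-module of rank $\rho(U)$.
\end{lemma}

\begin{proof}
Let $a_i$ and $b_i$ be the degrees of the members of $\theta$ and $\theta'$. The
cokernel of $\nb$ has Poincar\'e series
\begin{equation}\label{poin}
\frac{\sum_iq^{a_i}-\sum_iq^{b_i-d}}{1-q^d}.
\end{equation}
By (\ref{detG}), its limit as $q\to1^-$ is
$\frac1d\sum_i(b_i-a_i-d)=\rho(U)$. Its coefficients are nonnegative, so the
cokernel has dimension $\rho(U)$. Lift a homogeneous basis of the cokernel to
$M(m)$, and adjoin the image under $\nabla_D$ of a homogeneous $T$-basis for
$M(m+\nu)$. By Nakayama's lemma the result is a $T$-basis for $M(m)$.
\end{proof}

\begin{lemma}\label{monodromy}
If $\rho(U)=0$, then $\nb$ is injective for every $m$.
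\end{lemma}

\begin{proof}
Identify $V/W$ with $\C^{\ell-1}\times\C$, with coordinates
$a=(P_1,\dots,P_{\ell-1})$ and $t$. By Lemma \ref{shift} (2) and (\ref{detG}), we
have $\nabla_D\theta'=\theta'A$ for a matrix $A$ over $R[\delta_1^{-1}]$.
Consider the ordinary differential equations
\begin{equation}\label{ode}
\partial f/\partial t+A(a,t)f=0 .
\end{equation}
For a column $f$ over $R$ we have $\nabla_D(\theta'f)=\theta G(Df+Af)$, and
$\det G(0,t)\ne0$ for $t\ne0$. So a nonzero element of $\ker\nb$ gives a nonzero
polynomial solution of (\ref{ode}) with $a=0$.

For $a$ near $0$, all roots of $\delta_1(a,\cdot)$ lie in $|t|<1$. The monodromy
$\Lambda(a)$ of (\ref{ode}) along $|t|=1$ is then continuous in $a$. It suffices
to prove that $\det(1-\Lambda(0))\ne0$.

Let $B\subseteq\C^{\ell-1}$ be a nonempty Zariski open set such that, for
$a\in B$, the following hold: $\delta_0(a)\ne0$; the polynomial
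$\delta_1(a,\cdot)$ has $n$ distinct roots; and the line $\{a\}\times\C$ misses
the image of $H\cap H'$ for all $H\ne H'$. Take $a\in B$ near $0$. The line minus
the $n$ roots lies in $\Vr/W$. Its fundamental group is generated by $n$ loops,
one around each root, whose product is the circle $|t|=1$. The covering
$\Vr\to\Vr/W$ assigns to these loops elements $s_1,\dots,s_n$ of $W$. The line is
transversal to the discriminant, so a root of $\delta_C$ yields a generator of
$W_H$ for some $H\in C$. Therefore
\begin{equation}\label{ranks}
\sum_{i=1}^n\dim(s_i-1)U=\dim U+\rho(U)=\dim U .
\end{equation}

The punctured lines form a locally trivial fibration over $B$. Its total space
has connected preimage in $\Vr$, so its fundamental group maps onto $W$. By the
homotopy exact sequence, $W_a:=\langle s_1,\dots,s_n\rangle$ is normal in $W$.
Hence $U^{W_a}$ is a submodule. It is proper by (\ref{ranks}), so it is zero.
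Complete reducibility gives $U=\sum_i(s_i-1)U$, and the sum is direct by
(\ref{ranks}).

Put $\gamma:=s_1\cdots s_n$ and suppose $\gamma u=u$. Then
\[
0=(\gamma-1)u=\sum_{i=1}^n(s_i-1)s_{i+1}\cdots s_nu,
\]
so every term vanishes. By descending induction $s_iu=u$ for all $i$, and so
$u=0$. Thus $\gamma$ has no nonzero fixed vector in $U$.

The local solutions of (\ref{ode}) are $\theta'(x(t))^{-1}u$, where $u\in U$ and
$x(t)$ is a lift of the line to $\Vr$. So $\Lambda(a)$ is conjugate to
$\gamma^{-1}$ acting on $U$. As $W$ is finite, $\det(1-\Lambda(a))$ stays in a
finite set of nonzero numbers. Now let $a$ tend to $0$ within $B$.
\end{proof}

\begin{lemma}\label{euler}
Suppose that $\nu=1$. If $\varphi\in\Mb(m+1)$ is homogeneous of degree $b$, then
$b\,\varphi=d\,t\,\nb\varphi$ in $\Mb(m)$. Consequently $\ker\nb$ is the part of
$\Mb(m+1)$ of degree zero.
\end{lemma}

\begin{proof}
The Euler derivation is $\sum_id_iP_i\,\partial/\partial P_i$. By Lemma
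\ref{shift} (1), the terms with $i<\ell$ map $M(m+1)$ into $T_+M(m)$. This gives
the formula. The rest follows because $\Mb(m+1)\subseteq\Mb(m)$ and $t$ is not a
zero divisor on $\Mb(m)$.
\end{proof}

We return to $U=V^*$ or $V$ and prove the remaining main theorems.

\begin{proof}[Proof of Theorem \ref{hodge}]
(1) We have $\rho(U)=n-\ell=0$. By Lemmas \ref{monodromy} and \ref{coker},
$\nabla_D:M(m+\nu)\to M(m)$ is bijective for all $m$. Take the union over $m$.

(2) The space $\Mb(m)/\Mb(m+\nu)$ has dimension $\ell$. Let $\B_0\subset M(m)$ be
any homogeneous lift of a basis. By Nakayama's lemma, $\B_0$ is a $T$-basis for
$\F_0$, and $M(m)=\F_0\oplus M(m+\nu)$. Applying $\nabla_D^{-k}$ gives
\[
M(m+k\nu)=\F_k\oplus M(m+(k+1)\nu)\qquad(k\in\Z).
\]
By Corollary \ref{Rfree} and (\ref{growth}), the least degree in $M(m+k\nu)$ tends
to infinity with $k$. So (2) follows by iteration.

(3) Here $\nu=1$. Since $\nb$ is surjective, Lemma \ref{euler} gives
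$t\Mb(m)\subseteq\Mb(m+1)$. Both subspaces have codimension $\ell$ in $\Mb(m)$, so
they are equal. The sets allowed in (2) are therefore exactly the homogeneous
$R$-bases for $M(m)$. The same argument for $m+k$ shows that $\B_k$ is an
$R$-basis for $M(m+k)$. Since $M(U)=\bigcup_kM(m+k)$, we get
$M(U)=\bigoplus_k\F_k$.

Let $\theta=(\theta_1,\dots,\theta_\ell)$ be a homogeneous $R$-basis for $M(m)$,
with degrees $a_i$. Corollary \ref{Rfree} gives $a_i>c$. Put $\mu:=me+1$ if $U=V$,
and $\mu:=me+e-1$ if $U=V^*$. By (\ref{order}) and Corollary \ref{Rfree}, each
$\alpha_H^{-\mu(H)\pi_H}\theta$ is invertible over $S_H$. So the dual basis lies
in $L(U^*,-\mu)^W\subseteq M(U^*,-m-1)$. Corollary \ref{Rfree} now gives
$-a_i>-c-d$. In particular, the transition matrix between two homogeneous bases
has entries of degree less than $d$. These entries lie in $T$, so $\F_0$, and
hence each $\F_k$, is independent of the choice.

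Finally, take $v\in V$ with $t(v)=1$ and $P_i(v)=0$ for $i<\ell$. Then $v\in\Vr$,
because $\delta\doteq\delta_1$. Let $\zeta$ be a primitive $d$-th root of unity.
All invariants agree at $v$ and $\zeta v$, so $\zeta v=gv$ for some $g\in W$. The
vectors $\theta_i(v)$ form a basis for $U$, and
$g\theta_i(v)=\theta_i(\zeta v)=\zeta^{a_i}\theta_i(v)$. The same computation with
the forms $dP_i$ shows that the eigenvalues of $g$ on $V^*$ are the
$\zeta^{d_i-1}$. Its eigenvalues on $V$ are then the $\zeta^{1-d_i}$. This proves
the congruences, after reordering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Here $\nu=1$ and $\rho(U)=1$. All degrees of $W$ are even, so $-1\in W$. Hence
every nonzero homogeneous element of $M(U)$ has odd degree. By Lemma \ref{euler},
$\nb$ is injective for all $m$. Lemma \ref{coker} gives (2) and the injectivity
in (1). By Lemma \ref{shift} (3), $\xi_m\notin\nabla_DM(U)$, which completes (1).

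Iterating (2), we obtain for every $N\ge1$
\begin{equation}\label{iterate}
M(m)=\bigoplus_{k=0}^{N-1}T\,\nabla_D^k\,\xi_{m+k}\ \oplus\ \nabla_D^NM(m+N).
\end{equation}
By Corollary \ref{Rfree} and (\ref{growth}), the last summand lives in degrees
greater than $c_U(m)+Nd/\ell$. Letting $N$ tend to infinity proves (3).
\end{proof}

\begin{example}
The group $G_{26}$ has degrees $6,12,18$. It has an orbit of $12$ hyperplanes
with $e_H=3$ and an orbit of $9$ hyperplanes with $e_H=2$. Let $m_1,m_2\in\Z$ and
$c=12m_1+6m_2$. By Theorem \ref{hodge} (3) and (F3), the module
$D(\A,(3m_1+1,2m_2+1))$ has an invariant basis of degrees $c+1,c+7,c+13$. By
Theorem \ref{free}, $D(\A,(3m_1+2,2m_2))$ has a basis whose three members all
have degree $c+8$.
\end{example}

\begin{example}
Let $W=G_{31}$. The module $M(V,-1)=\Der_R$ has a basis of degrees
$-7,-11,-19,-23$, and $M(V,0)=D(\A,1)^W$ has one of degrees $1,13,17,29$. The
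series (\ref{poin}) equals $q^{-19}$. Hence
\[
\Der_R=T\,\frac{\partial}{\partial P_3}\ \oplus\ \nabla_D\bigl(D(\A,1)^W\bigr).
\]
For a Coxeter group the first summand is absent.
\end{example}

\section{The case of higher forms and other coefficients}

In this section we assume $\nu=1$. That is, $W$ is well-generated or is one of
$G_{12},G_{13},G_{22},G_{31}$.

\begin{theorem}\label{general}
Let $U$ be a nontrivial irreducible $W$-module.

(1) The map $\nabla_D:M(U)\to M(U)$ is injective. It is bijective if and only if
$\rho(U)=0$.

(2) The $T$-module $M(U,m)/\nabla_DM(U,m+1)$ is free if and only if no member of
a homogeneous $R$-basis for $M(U,m+1)$ has degree in $\{0,-d,-2d,\dots\}$. Its
rank is then $\rho(U)$. This condition holds whenever $m\ge-1$.

(3) If $\rho(U)>0$ and $m\ge-1$, then
\[
M(U,m)=\bigoplus_{k\ge0}\nabla_D^k\,\mathcal C(m+k),
\]
where each $\mathcal C(m+k)\subset M(U,m+k)$ is a free $T$-module of rank
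$\rho(U)$.
\end{theorem}

\begin{proof}
If $\varphi\in M(U)$ and $\nabla_D\varphi=0$, then $\varphi\in M(m)$ for all $m$
by Lemma \ref{shift} (3). Corollary \ref{Rfree} forces $\varphi=0$. This is the
injectivity in (1).

(2) If the quotient is free, then the injection $\nabla_D:M(m+1)\to M(m)$ splits
over $T$, so $\nb$ is injective. The converse and the rank are given by Lemma
\ref{coker}. By Lemma \ref{euler}, $\nb$ is injective exactly when $\Mb(m+1)$
vanishes in degree zero, which is the stated condition. If $m\ge-1$, all degrees
in $M(m+1)$ exceed $c_U(m+1)\ge0$.

(1) If $\rho(U)=0$, use Lemmas \ref{monodromy} and \ref{coker}. Otherwise
$\nabla_DM(0)\ne M(-1)$ by (2), and Lemma \ref{shift} (3) shows that $\nabla_D$
is not surjective on $M(U)$.

(3) Iterate Lemma \ref{coker} as in (\ref{iterate}). The remainder lives in
degrees greater than $c_U(m)+Nd\rho(U)/\dim U$.
\end{proof}

For $1\le p\le\ell$, the module $\bigwedge^pV^*$ is irreducible by Steinberg's
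theorem, and $\rk\pi_H=\binom{\ell-1}{p-1}$. Here $M(\bigwedge^pV^*,-1)$ is the
module $\Omega^p(\A,1)^W$ of invariant logarithmic $p$-forms with simple poles.
If $W$ is well-generated, then
\[
\rho\bigl({\textstyle\bigwedge^p}V^*\bigr)
=\ell\binom{\ell-1}{p-1}-\binom\ell p=(p-1)\binom\ell p .
\]

\begin{cor}
Let $W$ be well-generated. Then $\nabla_D$ is an automorphism of the total module
of invariant logarithmic $p$-forms if and only if $p=1$. For $p\ge2$, the module
$\Omega^p(\A,1)^W$ decomposes as in Theorem \ref{general} (3), with summands of
rank $(p-1)\binom\ell p$. \qed
\end{cor}

\begin{example}
The condition in Theorem \ref{general} (2) can fail for $m=-2$. In type $A_2$,
normalize so that $Q^2=\delta=t^2-P_1^3$. For $U=\bigwedge^2V^*$ we may identify
$M(m)$ with $Q^{2m+1}R$. Then $\nabla_D(tQ^{-1})=-P_1^3Q^{-3}$, while
$Q^{-3}\notin\nabla_DM(-1)$ for degree reasons. So $M(-2)/\nabla_DM(-1)$ has
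$T$-torsion.
\end{example}

\section{Relation to earlier bases}

Let $W$ be a Coxeter group, $U=V^*$, $m=0$ and $\B_0=\{dP_1,\dots,dP_\ell\}$. The
forms of \cite{AT1} satisfy $\omega_j^{(1)}=dP_j$ and
$\nabla_D\omega_j^{(2k+1)}=\omega_j^{(2k-1)}$. So our $\B_k$ and $\F_k$ agree with
theirs. Next let $W$ be well-generated, $U=V$, $m=-1$ and
$\B_0=\{\partial/\partial P_1,\dots,\partial/\partial P_\ell\}$. Then $\F_k$ is
the summand $\mathcal G_k$ of \cite{HMRS,ARSY}.

For a general multiplicity we have no closed formula in $D$ and the Jacobian
matrix, like the one in \cite{AT1}. The matrix $\Phi$ of Proposition \ref{kz} is,
however, given by a finite recursion. Fix $v\in\Vr$, an irreducible $\tau$, and
$N\ge\max|k_{H,i}|$. Let $Y$ be the solution of (\ref{KZ}) with values in
$\mathrm{End}(\tau)$ such that $\Psi:=Q^NY$ satisfies $\Psi(v)=1$. Then $\Psi$ is
a homogeneous polynomial of degree $b=N|\A|+c_\tau$. Expand
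$\Psi(v+zx)=\sum_j\Psi_j(x)z^j$. Equation (\ref{KZ}) gives $\Psi_0=1$ and
\[
j\,\Psi_j=\sum_{i=1}^j(-1)^{i-1}\Psi_{j-i}
\sum_{H\in\A}\Bigl(\frac{\alpha_H(x)}{\alpha_H(v)}\Bigr)^i(N+K_H),
\]
and $\Psi=\Psi_b$ by homogeneity. The averages
\[
\sum_{w\in W}w^{-1}Z\,Y(wx)\,w\qquad(Z\in\Hom(\tau,U))
\]
are the equivariant solutions of (\ref{KZ}) with values in $\Hom(\tau,U)$. They
correspond to the elements of $\Hom_W(U_\tau,U)$. So they vanish for all
irreducible $\tau$ but one, and for that one any nonzero average serves as $\Phi$.

\end{document}
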